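\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Remark}[theorem]{Remarks}
\newtheorem{Conjecture}[theorem]{Conjecture}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\title[Large prime factors of relative class numbers]{Large prime factors of relative class numbers of cyclotomic fields and of their imaginary subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The size of the relative class number $h_m^-$ of the cyclotomic field $\Q(\zeta_m)$ is well understood, but little is known about its prime factors. We prove that $h_m^-$ has a prime factor larger than $m^{1-\varepsilon}$ for almost all $m$. For almost all primes $p$, we obtain the analogous bound for every imaginary subfield of $\Q(\zeta_p)$ of degree at least $p^{1/2+\varepsilon}$. We also prove a primitive divisor theorem which holds for every large prime $p$: in each imaginary cyclic subfield of $\Q(\zeta_{p-1})$ of degree at least $(\log p)^{1+\varepsilon}$, some prime factor of $h_p^-$ splits completely. Consequently, the product of the distinct primes dividing $h_p^-$ is at least $p^{1-o(1)}$. All the results are unconditional.
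\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an imaginary abelian number field, and let $X_K^-$ be the set of its odd primitive Dirichlet characters. For $\chi\in X_K^-$ of conductor $f$, set
\begin{equation}\label{B1}
B_{1,\chi}=\frac1f\sum_{a=1}^{f}a\chi(a),
\qquad\text{so that}\qquad
|B_{1,\chi}|^2=\frac{f}{\pi^2}\,|L(1,\chi)|^2 .
\end{equation}
The relative class number of $K$, a divisor of its class number, is given by
\begin{equation}\label{cnf}
h_K^-=Q_Kw_K\prod_{\chi\in X_K^-}\left(-\tfrac12B_{1,\chi}\right),
\end{equation}
where $Q_K\in\{1,2\}$ and $w_K$ counts the roots of unity in $K$ (see \cite[Theorem 4.17]{Was}). We write $h_m^-$ when $K=\Q(\zeta_m)$. For a prime $p\geq3$ and $K=\Q(\zeta_p)$ we have $Q_Kw_K=2p$. We denote by $P(n)$ the largest prime factor of $n$, with $P(1)=1$, and by $\omega(n)$ the number of its distinct prime factors. ``Almost all'' means all outside a set of density zero, the density being relative in the case of primes.

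Estimates for $L(1,\chi)$ determine the size of $h_K^-$ quite precisely. For instance $\log h_p^-\sim\frac p4\log p$, and much more is known (see \cite{MM,Gra}). Using mean square values of $L(1,\chi)$ over subgroups of characters, Louboutin and Munsch \cite{LM} proved that
$$h_K^-\leq w_K(p/C)^{[K:\Q]/4}$$
for any fixed $C<4\pi^2$, when $p$ is large and $K$ has index at most $\frac{\log p}{3\log\log p}$ in $\Q(\zeta_p)$. See also \cite{Lou}.

The structure of the class group depends on the factorization of $h_K^-$, about which these estimates say nothing: they are compatible with $h_K^-$ being a power of $2$. The factorizations have been tabulated since Kummer (see \cite{Leh,LeMa}). They typically contain large primes in special residue classes:
$$h_{47}^-=5\cdot139,\qquad h_{59}^-=3\cdot59\cdot233,\qquad h_{83}^-=3\cdot279405653,$$
and in each case the last factor is congruent to $1$ modulo $p-1$. It is classical that a prime of order $t$ modulo $e$ can divide the norm of an integer of $\Q(\zeta_e)$ only to a power divisible by $t$. Lehmer \cite{Leh} exploited this to factor $h_p^-$. However, it does not force any large prime to occur.

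Two earlier results point in this direction. Washington \cite{Was78} proved that for a fixed prime $\ell\neq p$, the $\ell$-part of the class number is bounded in the cyclotomic $\Z_p$-extension of an abelian field. Hence new primes keep appearing in $h^-$ along such a tower. Amoroso and Dvornicich \cite{AD,AD2} used heights to bound from below the exponents of class groups of cyclotomic fields and CM-fields, but a large exponent may be a power of a small prime. We have not found in the literature any lower bound for $P(h_m^-)$ that grows like a power of $m$ on a set of positive density of integers or of primes. Our main theorem gives such a bound.

\begin{theorem}\label{main}
Let $\varepsilon>0$ be given.
\begin{enumerate}
\item[(i)] For almost all integers $m$ we have
$$P(h_m^-)>m^{1-\varepsilon}.$$
\item[(ii)] For almost all primes $p$, every imaginary subfield $K$ of $\Q(\zeta_p)$ of degree at least $p^{1/2+\varepsilon}$ satisfies
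$$P(h_K^-)>[K:\Q]^{1-\varepsilon}.$$
\end{enumerate}
\end{theorem}

For $\Q(\zeta_p)$ itself, a second method gives a result without exceptions. It is an analogue of the theorem of Bang and Zsigmondy, according to which $a^n-1$ has, with few exceptions, a prime factor that splits completely in $\Q(\zeta_n)$.

\begin{theorem}\label{split}
Let $p\geq5$ be a prime and let $k$ be an imaginary cyclic subfield of $\Q(\zeta_{p-1})$, of degree $N$. If $N/2^{\omega(N)}>4\log p$, then some prime factor of $h_p^-$ splits completely in $k$.
\end{theorem}

\begin{corollary}\label{allp}
Let $\varepsilon>0$ be given. The following hold for every sufficiently large prime $p$.
\begin{enumerate}
\item[(i)] If a prime $q\geq(\log p)^{1+\varepsilon}$ divides $p-1$, then $h_p^-$ has a prime factor $\ell\equiv1\pmod q$. In particular, if $(p-1)/2$ is prime, then $h_p^-$ has a prime factor $\ell\equiv1\pmod{p-1}$.
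\item[(ii)] The product of the distinct primes dividing $h_p^-$ exceeds $p^{1-\varepsilon}$.
\item[(iii)] We have $P(h_p^-)>(\log p)^{2-\varepsilon}$.
\end{enumerate}
\end{corollary}

The second method also sharpens Theorem \ref{main} for $\Q(\zeta_p)$, and shows that large primes make up a very large divisor of $h_p^-$.

\begin{theorem}\label{almostallp}
Let $0<\theta<1$ and $\varepsilon>0$ be given. For almost all primes $p$:
\begin{enumerate}
\item[(i)] $P(h_p^-)>p\exp\left(-5(\log\log p)^3\right)$;
\item[(ii)] the largest divisor of $h_p^-$ with no prime factor $\leq p^{\theta}$ is at least $\exp\left(p^{(1-\theta)/2-\varepsilon}\right)$.
\end{enumerate}
\end{theorem}

\begin{Remark}
Theorem \ref{main}(ii) includes, for almost all $p$, all the fields covered by the bound of \cite{LM} quoted above. We do not obtain a power of $p$ as a lower bound for $P(h_p^-)$ for every prime $p$. The obstruction is explained in Section \ref{conclusion}.
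\end{Remark}

Both methods start from the same observation. Let $\chi$ have order $e$. For typical $e$, every prime $\ell\leq e^{1-\varepsilon}$ has a large decomposition group in $\Q(\zeta_e)$. One can then find a short element $\Theta$ of the integral group ring which annihilates all the prime ideals above all these primes at once. If $h_K^-$ had no large prime factor, then $B_{1,\chi}^{\Theta}$ would be a unit, or nearly so, and we have to exclude this. The paper is arranged as follows.
\begin{itemize}
\item Section \ref{prelim} describes the denominators of the $B_{1,\chi}$ and shows that small primes rarely have a small decomposition group.
\item Section \ref{heights} treats $\Q(\zeta_p)$. When $\chi$ has order $p-1$, the number $B_{1,\chi}$ has a simple pole at one prime above $p$. We use this pole to construct an element whose height would be too small for the theorem of Amoroso and Dvornicich. This gives Theorems \ref{split} and \ref{almostallp} and Corollary \ref{allp}.
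\item Section \ref{orbits} treats the other fields, where there is no pole. Mean square estimates over the Galois orbit of $\chi$ show that if $|B_{1,\chi}|^{2\Theta}$ is a unit, then it equals $1$. The resulting relation between values $|L(1,\chi)|$ contradicts the Euler product, and Theorem \ref{main} follows.
\end{itemize}

\section{Preliminaries}\label{prelim}

We identify $\Gamma_e=(\Z/e\Z)^*$ with ${\rm Gal}(\Q(\zeta_e)/\Q)$ and write its action exponentially. Thus $B_{1,\chi}^{\gamma}=B_{1,\chi^\gamma}$ if $\chi$ has order $e$. The exponent of $\Gamma_e$ is $\lambda(e)$, and we set $\xi(e)=\phi(e)/\lambda(e)$. The divisor function is $\tau$. We write $v_\ell$ and $v_{\mathfrak l}$ for normalized valuations.

\subsection{Algebraic considerations}

Let $p\geq5$ be a prime and $n=p-1$. For an odd character $\chi$ modulo $p$, set $\beta_\chi=-\frac12B_{1,\chi}$. Fix a character $\chi_1$ of order $n$, which is necessarily odd, and set $\beta=\beta_{\chi_1}$. The prime $p$ splits completely in $\Q(\zeta_n)$, and exactly one prime $\mathfrak P$ above $p$ satisfies $\chi_1(a)\equiv a^{-1}\pmod{\mathfrak P}$ for all $a$ prime to $p$. Define
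$$\nu(\gamma)=v_{\mathfrak P}(\beta^\gamma)\qquad(\gamma\in\Gamma_n).$$
The following facts are classical. We write ${\rm N}\beta$ for the norm of $\beta$ from $\Q(\zeta_n)$ to $\Q$.

\begin{lemma}\label{denominators}
\begin{enumerate}
\item[(i)] If $\chi$ is odd of order less than $n$, then $\beta_\chi$ is integral at the primes above $p$. Moreover $\nu(1)=-1$, $\nu(-1)=0$, $\nu(\gamma)\geq0$ for $\gamma\neq1$, and
$$\sum_{\gamma\in\Gamma_n}|\nu(\gamma)|\leq v_p(h_p^-)+1.$$
\item[(ii)] Let $\ell\neq p$ be a prime. If $\ell=2$, assume that $n$ is not a power of $2$. Then $\beta$ is integral at the primes above $\ell$, and $v_\ell({\rm N}\beta)\leq v_\ell(h_p^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\chi(a)\equiv a^j$ modulo a prime of $\Q(\zeta_n)$ above $p$. Then $pB_{1,\chi}\equiv\sum_{a=1}^{p-1}a^{j+1}$, which is $-1$ if $j\equiv-1\pmod n$ and $0$ otherwise. If $j=1$, then $B_{1,\chi}\equiv\frac1{12}$ by \cite[Corollary 5.15]{Was}. This proves everything except the last inequality. For that, note that $\sum|\nu(\gamma)|=v_p({\rm N}\beta)+2$, while \eqref{cnf} gives $v_p(h_p^-)\geq1+v_p({\rm N}\beta)$.

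(ii) For odd $\ell$ this is clear from \eqref{B1} and \eqref{cnf}. For $\ell=2$, pairing $a$ with $p-a$ gives
$$\beta_\chi=\frac12\sum_{a<p/2}\chi(a)-\frac1p\sum_{a<p/2}a\chi(a).$$
Let $z$ be the value of $\chi$ at a primitive root. Up to signs, the terms of the first sum are the $z^j$ with $0\leq j<n/2$, and these add up to $2/(1-z)$. Hence $\beta_\chi-1/(1-z)$ is integral above $2$.

The order of $z$ is even. So $1-z$ is a unit unless that order is a power of $2$, in which case $1-z$ has norm $2$. The odd characters of $2$-power order form a single Galois orbit. Its contribution to the $2$-adic valuation of \eqref{cnf} is $-1$, which cancels that of $2p$. All the other factors are integral above $2$.
\end{proof}

For a prime $\ell$, let $D_e(\ell)\subseteq\Gamma_e$ be its decomposition group, and let $t_e(\ell)$ be the order of this group. If $e=\ell^ae'$ with $\ell\nmid e'$, then
$$t_e(\ell)=\phi(\ell^a)\,{\rm ord}_{e'}(\ell).$$
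We shall use repeatedly that
\begin{equation}\label{kill}
v_{\mathfrak l}(y^{1-\sigma})=0
\qquad(y\in\Q(\zeta_e)^*,\ \sigma\in D_e(\ell),\ \mathfrak l\mid\ell).
\end{equation}

\begin{lemma}\label{groups}
\begin{enumerate}
\item[(i)] If a subgroup of $\Gamma_e$ has order $A$ and exponent $A'$, then $A/A'\leq\xi(e)$. In particular, $\xi(e')\leq\xi(e)$ when $e'\mid e$.
\item[(ii)] At most $s\xi(e)$ characters $\psi$ of $\Gamma_e$ satisfy $\psi^s=1$.
\item[(iii)] If $e>2$, then $\Gamma_e$ has an odd character of order $\lambda(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Gamma_e$ has a cyclic subgroup of index $\xi(e)$, and the given subgroup meets it in at most $A'$ elements. Quotients of $\Gamma_e$, as well as its dual, are isomorphic to subgroups of $\Gamma_e$. This gives (i) and (ii).

For (iii), write the dual group as $\langle\psi_1\rangle\times B$, with $\psi_1$ of order $\lambda(e)$. The characters $\psi_1\psi$ with $\psi\in B$ all have order $\lambda(e)$, and they generate the dual group. So one of them is odd.
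\end{proof}

\subsection{On the size of $t_e(\ell)$}

\begin{lemma}\label{count}
Let $x\geq10$, let $1\leq M,E\leq x$, let $J\geq1$, and let $\ell\leq x$ be a prime. The number of $e\leq x$ with
$$\xi(e)\leq E,\qquad\omega(e)\leq J,\qquad t_e(\ell)\leq M$$
is at most $(ME)^2(2\log x)^{3J+2}$.
\end{lemma}

\begin{proof}
Write $e=\ell^aq_1^{a_1}\cdots q_j^{a_j}$, where the $q_i$ are distinct primes different from $\ell$. Let $d_i$ be the order of $\ell$ modulo $q_i$. The group $\prod\Z/d_i\Z$ embeds in $\Gamma_e$, and its exponent divides $t_e(\ell)$. So $d_1\cdots d_j\leq ME$ by Lemma \ref{groups}(i).

For given $j$ there are at most $ME(1+\log ME)^{j}$ such tuples $(d_i)$. Since $q_i$ divides $\ell^{d_i}-1$, there are then at most $d_i\log x/\log2$ choices for $q_i$, and at most $\log x/\log2$ choices for $a_i$. This makes at most $(ME)^2(2\log x)^{3j}$ choices in all. It remains to sum over $j\leq J$ and over $a$.
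\end{proof}

From now on, for large $x$, we set
$$E=\exp\left((\log\log x)^3\right).$$
We need three known results on Carmichael's function.
\begin{itemize}
\item For all large $n$ we have $\lambda(n)\geq(\log n)^{c\log\log\log n}$, with an absolute constant $c>0$ (\cite[Theorem 1]{EPS}).
\item For large $x$ and $\Delta\geq(\log\log x)^3$, at most $x\exp(-0.69(\Delta\log\Delta)^{1/3})$ integers $n\leq x$ satisfy $\lambda(n)\leq n\exp(-\Delta)$ (\cite[Theorem 5]{FPS}).
\item For almost all $m$, $\log\bigl(m/\lambda(\lambda(m))\bigr)\sim(\log\log m)^2\log\log\log m$ (\cite[Theorem 1]{MP}).
\end{itemize}
The second result and the bound $\sum_{n\leq x}2^{\omega(n)}\ll x\log x$ show that all but $o(\pi(x))$ primes $p\leq x$ satisfy
\begin{equation}\label{typicalp}
\xi(p-1)\leq E\quad\text{and}\quad\omega(p-1)\leq10\log\log x .
\end{equation}

\section{Heights and the prime factors of $h_p^-$}\label{heights}

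In this section $p\geq5$ is a prime and $n=p-1$. Let $h$ be the absolute logarithmic Weil height. The theorem of Amoroso and Dvornicich \cite{AD} states that
\begin{equation}\label{ADbound}
h(\alpha)\geq\frac{\log5}{12}
\end{equation}
for every nonzero $\alpha$ which lies in an abelian number field and is not a root of unity.

\subsection{The contribution of the split primes}

The imaginary cyclic subfields of $\Q(\zeta_n)$ are the fixed fields of the kernels of the odd characters $\psi$ of $\Gamma_n$. A prime $\ell$ splits completely in such a field if and only if $D_n(\ell)\subseteq\ker\psi$. In particular $p$ always does.

\begin{proposition}\label{heightprop}
Let $\psi$ be an odd character of $\Gamma_n$ of order $N$, and let $k$ be the fixed field of $\ker\psi$. Let $R$ be the largest divisor of $h_p^-$ all of whose prime factors split completely in $k$. If
\begin{equation}\label{nonzero}
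\sum_{\gamma\in\Gamma_n}\nu(\gamma)\psi(\gamma)\neq0,
\end{equation}
then
$$\log(pR)\geq\frac{\log5}{6}\cdot\frac{N}{2^{\omega(N)}}.$$
\end{proposition}

\begin{proof}
For each prime $r\mid N$, choose $\rho_r\in\Gamma_n$ such that $\psi(\rho_r)$ has order $r$, taking $\rho_2=-1$. Set
$$\eta={\rm N}_{\Q(\zeta_n)/k}(\beta)
\qquad\text{and}\qquad
\alpha=\eta^{\prod_{r\mid N}(1-\rho_r)}\in k^*.$$
Because of the factor $1-\rho_2$, all the conjugates of $\alpha$ have modulus $1$. Moreover
$$\sum_{\gamma}v_{\mathfrak P}(\alpha^\gamma)\psi(\gamma)
=\#\ker\psi\cdot\prod_{r\mid N}\left(1-\overline\psi(\rho_r)\right)\cdot\sum_\gamma\nu(\gamma)\psi(\gamma)\neq0,$$
so $\alpha$ is not a root of unity.

Suppose that $\ell$ does not split completely in $k$. Its decomposition group in the cyclic group ${\rm Gal}(k/\Q)$ is then nontrivial, so it contains the restriction of some $\rho_r$. As in \eqref{kill}, $\alpha$ is a unit at all the primes above $\ell$.

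Suppose now that $\ell$ splits completely in $k$. If $\ell=2$, then $n$ is not a power of $2$. So Lemma \ref{denominators} gives, with $\mathfrak l$ running over the primes of $k$ above $\ell$,
$$\sum_{\mathfrak l\mid\ell}|v_{\mathfrak l}(\alpha)|
\leq2^{\omega(N)}\sum_{\mathfrak l\mid\ell}|v_{\mathfrak l}(\eta)|
\leq2^{\omega(N)}v_\ell(pR).$$
By the product formula,
$$h(\alpha)=\frac1{2N}\sum_{\mathfrak l}|v_{\mathfrak l}(\alpha)|\log{\rm N}\mathfrak l
\leq\frac{2^{\omega(N)}}{2N}\log(pR).$$
We conclude by \eqref{ADbound}.
\end{proof}

\subsubsection{Proof of Theorem \ref{split}}
If $p\mid h_p^-$, then $p$ itself is the required prime. Otherwise $\nu$ is supported at $\gamma=1$, by Lemma \ref{denominators}(i), and \eqref{nonzero} holds for every $\psi$. Since $4\log5>6$, Proposition \ref{heightprop} gives $R>1$. \qed

\subsection{Proof of Corollary \ref{allp}}

Recall that $2^{\omega(N)}\leq\tau(N)=N^{o(1)}$. Part (i) is the case $k=\Q(\zeta_q)$ of Theorem \ref{split}. For the other two parts, we first prove that
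\begin{equation}\label{reciprocal}
\sum_{\ell\mid h_p^-}\frac1{t_n(\ell)}\geq1-o(1)\qquad(p\to\infty).
\end{equation}
By Lemma \ref{groups}(ii), the number of characters of $\Gamma_n$ of order at most $(\log p)^2$ is at most $\phi(n)(\log p)^4/\lambda(n)=o(\phi(n))$. By Theorem \ref{split}, each of the remaining $(\frac12-o(1))\phi(n)$ odd characters is trivial on $D_n(\ell)$ for some $\ell\mid h_p^-$. For a given $\ell$, the number of odd characters trivial on $D_n(\ell)$ is $0$ or $\phi(n)/(2t_n(\ell))$. This proves \eqref{reciprocal}.

(ii) Write $n=\ell^an'$ with $\ell\nmid n'$, and let $t={\rm ord}_{n'}(\ell)$, so that $\ell^t\geq n'$. We have $t_n(\ell)=\phi(\ell^a)t\geq a+t$, except possibly for $\ell=2$, when $t_n(\ell)\geq a+t-1$. In all cases $\ell^{t_n(\ell)}\geq n/2$. So \eqref{reciprocal} gives $\sum_{\ell\mid h_p^-}\log\ell\geq(1-o(1))\log p$.

(iii) We may assume $\varepsilon<1/2$. Set $y=(\log p)^{2-\varepsilon}$ and suppose that $P(h_p^-)\leq y$.

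Assume first that $n$ is divisible by a prime power $q^a>4y$. Take $k=\Q(\zeta_{q^a})$ if $q$ is odd, and $k=\Q(\zeta_{2^a}-\zeta_{2^a}^{-1})$ if $q=2$. This field is imaginary and cyclic, of degree larger than $y$. The primes which split completely in it are at least $q^a/2-1>y$. This contradicts Theorem \ref{split}.

So all the prime powers dividing $n$ are at most $Y=4y$. Let $\ell\leq y$ be a prime, and define $n'$ and $t$ as in (ii). Then $n'\geq n/Y$, hence $\omega(n')\gg\log p/\log Y$. The order $s$ of $\ell$ modulo a prime factor $q$ of $n'$ divides $t$. For a given $s$ we have $q\mid\ell^s-1$ and $q\equiv1\pmod s$, so the number of possible $q$ is
$$\ll\min(s\log Y,\,Y/s)\leq\sqrt{Y\log Y}.$$
Therefore $\tau(t)\geq(\log p)^{\varepsilon/3}$, and $t_n(\ell)\geq t\geq(\log p)^3$ for large $p$. This holds for every $\ell\leq y$, which contradicts \eqref{reciprocal}. \qed

\subsection{Proof of Theorem \ref{almostallp}}

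It suffices to consider the primes $p\in(x/2,x]$ which satisfy \eqref{typicalp}.

(i) Set $L=x\exp(-5(\log\log x)^3)$. By Lemma \ref{count}, the number of these $p$ for which some prime $\ell\leq L$ has $t_n(\ell)\leq E$ is at most
$$LE^4\exp\left(O((\log\log x)^2)\right)=o(\pi(x)).$$
For any other $p$, take an odd character $\psi$ of $\Gamma_n$ of order $\lambda(n)$. By Theorem \ref{split}, some $\ell\mid h_p^-$ satisfies $D_n(\ell)\subseteq\ker\psi$. Then $t_n(\ell)\leq\xi(n)\leq E$, and so $\ell>L$. As $L$ increases with $x$, the assertion follows.

(ii) We may assume $\varepsilon<(1-\theta)/2$. Set $M=x^{(1-\theta-\varepsilon)/2}$. By Lemma \ref{count}, after discarding $x^{1-\varepsilon+o(1)}$ primes $p$ we have $t_n(\ell)>M$ for all primes $\ell\leq x^\theta$. Let $s=v_p(h_p^-)$. If $s\geq x^{(1-\theta)/2-\varepsilon}$, the divisor $p^s$ is already large enough. So assume the contrary.

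By Lemma \ref{denominators}(i), the odd function $\nu(\gamma)-\nu(-\gamma)$ is not zero, and its support has at most $2s+2$ elements. For a nonzero function on a finite abelian group, the sizes of its support and of the support of its Fourier transform have product at least the order of the group. Hence at least $\phi(n)/(2s+2)$ odd characters satisfy \eqref{nonzero}.

On the other hand, by Lemma \ref{groups}(ii), at most $TE\tau(\lambda(n))$ characters have order $\leq T$. So some odd $\psi$ satisfying \eqref{nonzero} has
$$\#\ker\psi\leq(4s+4)E\,\tau(\lambda(n))\leq M.$$
Apply Proposition \ref{heightprop} to this $\psi$. Every prime factor $\ell$ of $R$ has $t_n(\ell)\leq M$, hence exceeds $x^\theta$. Since $N\geq\phi(n)/M$, we obtain $\log R\geq x^{1-o(1)}/M\geq\sqrt x$. \qed

\section{Values of $L$-functions over Galois orbits}\label{orbits}

\subsection{Units of small mean square}

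For a cyclotomic number $u$, let $\mathcal M(u)$ be the mean of the squared moduli of its conjugates. If $u$ is a nonzero algebraic integer, then $\mathcal M(u)\geq1$ by the arithmetic-geometric mean inequality. The first step of the next proof is due to Cassels \cite{Cas}.

\begin{lemma}\label{sparse}
Let $q$ be a prime not dividing $e_0$, and let $u$ be a unit of $\Z[\zeta_{e_0q}]$. Assume that $\mathcal M(u)\leq W$ and $\mathcal M(u^{-1})\leq W$, where $4^{4W}<q$. Then $u=u_0\zeta_q^a$ for some $u_0\in\Z[\zeta_{e_0}]$ and $a\in\Z$.
\end{lemma}

\begin{proof}
Write $u=\sum_{i\bmod q}u_i\zeta_q^i$ with $u_i\in\Z[\zeta_{e_0}]$. Parseval's identity gives
$$(q-1)\mathcal M(u)=\sum_{i<i'}\mathcal M(u_i-u_{i'}).$$
So there is an $i_0$ such that $u_i\neq u_{i_0}$ for at most $2W$ indices $i$. Subtracting $u_{i_0}\sum_i\zeta_q^i=0$, we get $u=U(\zeta_q)$, where $U\in\Z[\zeta_{e_0}][X]/(X^q-1)$ has at most $2W$ terms. Likewise $u^{-1}=V(\zeta_q)$, where $V$ has at most $2W$ terms.

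Now $UV-1$ vanishes at $\zeta_q$, so it is a constant multiple of $1+X+\cdots+X^{q-1}$. It has at most $4W^2+1<q$ terms. Hence $UV=1$.

By the pigeonhole principle there is an integer $c$, with $1\leq c\leq4^{4W}<q$, such that $ci$ is congruent modulo $q$ to an integer in $(-q/4,q/4)$ for every exponent $i$ occurring in $U$ or $V$. After the substitution $X\mapsto X^c$, the identity $UV=1$ therefore holds in the ring of Laurent polynomials over the domain $\Z[\zeta_{e_0}]$. Thus $U$ is a monomial.
\end{proof}

\subsection{A quotient of $L$-values which is not a unit}

We use the following result of Granville and Soundararajan \cite[Proposition 2.2]{GS}. Let $A\geq1$ be fixed, let $f$ be large and let $y\leq f/2$. Then all but at most $f^{2/A}$ primitive characters $\chi$ of conductor at most $f$ satisfy
\begin{equation}\label{euler}
L(1,\chi)=\prod_{q\leq y}\left(1-\frac{\chi(q)}q\right)^{-1}\left(1+O_A\left(y^{-1/(4A)}\log f\right)\right).
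\end{equation}
We also use the classical bounds $1/\log f\ll|L(1,\chi)|\ll\log f$ for non-real characters modulo $f$ (see \cite[Theorem 11.4]{MV}).

\begin{proposition}\label{notunit}
Let $0<\delta<1/2$ be given. Let $\chi$ be an odd primitive character of conductor $f$ and order $e$, where $f$ is sufficiently large in terms of $\delta$. Assume that
\begin{equation}\label{H}
\begin{gathered}
\chi(a)/\chi(a')\text{ has order at least }f^\delta\text{ for all distinct positive}\\
\text{integers }a,a'\leq\exp\left((\log\log f)^2\right)\text{ prime to }f.
\end{gathered}
\end{equation}
Let $r_1,\dots,r_j\geq f^\delta$ be distinct primes, with $j\geq1$. Assume that each $r_i$ divides $q_i-1$ for some prime $q_i$ dividing $e$ exactly once; the $q_i$ need not be distinct. Let $\sigma_i\in\Gamma_e$ have order $r_i$ and satisfy $\sigma_i\equiv1\pmod{e/q_i}$. Then
$$u=\left(|B_{1,\chi}|^2\right)^{(1-\sigma_1)\cdots(1-\sigma_j)}$$
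is not a unit.
\end{proposition}

\begin{proof}
Implied constants depend on $\delta$ only. Since $r_1\cdots r_j$ divides $\phi(e)$, we have $j\leq1/\delta$ and $\phi(e)\geq f^\delta$. For $\gamma\in\Gamma_e$ set
$$g(\gamma)=\log|L(1,\chi^\gamma)|^2,$$
so that $g(\gamma)\ll\log\log f$. Apply \eqref{euler} with $A=4/\delta$ and $y=\exp((\log\log f)^{3/2})$. Outside an exceptional proportion at most $f^{-\delta/2}$ of the $\gamma$, we get $|L(1,\chi^\gamma)|^{\pm1}\ll\log y$ and
\begin{equation}\label{gexp}
g(\gamma)=\sum_{\substack{2\leq a\leq y\\ \gcd(a,f)=1}}\frac{\Lambda(a)}{a\log a}\left(\chi(a)^\gamma+\chi(a)^{-\gamma}\right)+O\left((\log f)^{-3/\delta}\right).
\end{equation}
Suppose that $u$ is a unit.

\smallskip
\noindent{\bf 1.} We show that $u=1$. By \eqref{B1}, each conjugate of $u$ is a product of $2^j$ factors $|L(1,\chi^\gamma)|^{\pm2}$. Separating the exceptional $\gamma$, we obtain
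$$\mathcal M(u^{\pm1})\ll(\log y)^{2^{j+2}}+f^{-\delta/2}(\log f)^{2^{j+2}}=o(\log f).$$
As $q_1>f^\delta$, Lemma \ref{sparse} gives $u=u_0\zeta_{q_1}^a$ with $u_0\in\Q(\zeta_{e/q_1})$. Since $u$ is real, $\zeta_{q_1}^{2a}$ lies in $\Q(\zeta_{e/q_1})$, so $u=u_0$. Hence $\sigma_1$ fixes $u$. But $u$ has the form $u_1^{1-\sigma_1}$. Therefore
$$u^{r_1}=u^{1+\sigma_1+\cdots+\sigma_1^{r_1-1}}=1,$$
and $u=1$ because $u>0$.

\smallskip
\noindent{\bf 2.} Equip the functions on $\Gamma_e$ with the normalized inner product, and let $\Gamma_e$ act on them by translation. For an $e$-th root of unity $z$, let $\hat z$ be the function $\gamma\mapsto z^\gamma$. Then
\begin{equation}\label{ramanujan}
\langle\hat z_1,\hat z_2\rangle=\mu(t)/\phi(t),\qquad\text{where $t$ is the order of $z_1/z_2$.}
\end{equation}
We claim that if the order of $z$ is divisible by every $q_i$, then
\begin{equation}\label{smallcoef}
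\langle g,\hat z\rangle\ll f^{-\delta/2}\log\log f.
\end{equation}

Let $\pi_i$ be the operator of averaging over $\langle\sigma_i\rangle$, an orthogonal projection. By Step 1, $\prod(1-\sigma_i)$ annihilates $g$. Since $1-\pi_i$ is a multiple of $1-\sigma_i$ in $\Q[\Gamma_e]$, the product $\prod(1-\pi_i)$ also annihilates $g$. Thus
$$g=\sum_{i=1}^j\pi_ig_i,\qquad\text{where}\quad g_i=\prod_{i'<i}(1-\pi_{i'})\,g\ll\log\log f.$$
For $0<a<r_i$, the root of unity $z^{\sigma_i^a-1}$ has order $q_i$. So \eqref{ramanujan} gives
$$\|\pi_i\hat z\|^2=\frac1{r_i}\left(1-\frac{r_i-1}{q_i-1}\right)\leq f^{-\delta}.$$
As $\langle\pi_ig_i,\hat z\rangle=\langle g_i,\pi_i\hat z\rangle$, the claim follows.

\smallskip
\noindent{\bf 3.} Set $Y=(\log f)^{2/\delta}$. We show that there is a prime $q_0\leq Y$, not dividing $f$, such that the order of $\chi(q_0)$ is divisible by every $q_i$. Suppose not. Then for some $i$, at least $(\pi(Y)-\omega(f))/j\gg Y/\log Y$ primes up to $Y$ lie in the kernel $H$ of $\chi^{e/q_i}$ in $(\Z/f\Z)^*$.

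Let $s=\lfloor\log f/\log Y\rfloor$. The products of $s$ distinct primes among these are distinct integers not exceeding $f$, and they all lie in $H$. For some $c=c(\delta)>0$, their number is at least
$$\left(\frac{cY}{\log f}\right)^{s}=f^{1-\delta/2-o(1)}.$$
This is impossible, since $\#H\leq f/q_i\leq f^{1-\delta}$.

\smallskip
\noindent{\bf 4.} Take $z=\chi(q_0)$, and compute $\langle g,\hat z\rangle$ from \eqref{gexp} and \eqref{ramanujan}. The exceptional $\gamma$ contribute $O(f^{-\delta/2}\log\log f)$. The term $\chi(q_0)^\gamma/q_0$ contributes $1/q_0$.

Every other term involves the order of $\chi(a)/\chi(q_0)$ with $a\neq q_0$, or the order of $\chi(aq_0)/\chi(1)$. By \eqref{H} these orders are at least $f^\delta$, so these terms contribute $O(f^{-\delta/2})$ in total. Hence
$$\langle g,\hat z\rangle=\frac1{q_0}+O\left((\log f)^{-3/\delta}\right).$$
As $q_0\leq(\log f)^{2/\delta}$, this contradicts \eqref{smallcoef}.
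\end{proof}

\subsection{The large prime factors of $\phi(e)$}

Let $S(n,z)$ be the largest divisor of $n$ with no prime factor exceeding $z$. The next lemma provides the primes $r_i$ of Proposition \ref{notunit}.

\begin{lemma}\label{smooth}
Given $\eta,\kappa>0$, there is a $\delta>0$ such that for all large $x$:
\begin{enumerate}
\item[(i)] $S(\phi(p-1),x^\delta)\leq x^\eta$ for all but $\kappa\pi(x)$ primes $p\leq x$;
\item[(ii)] $S(\phi(\lambda(m)),x^\delta)\leq x^\eta$ for all but $\kappa x$ integers $m\leq x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use three standard estimates, in which $0<\alpha,\rho\leq1/4$ are fixed and $x$ is large. First,
\begin{equation}\label{s1}
\sum_{p\leq x}\log S(p-1,x^\alpha)\ll\alpha\pi(x)\log x,
\qquad
\sum_{m\leq x}\log S(m,x^\alpha)\ll\alpha x\log x.
\end{equation}
For the sum over primes, use the Brun--Titchmarsh inequality for the prime power moduli up to $\sqrt x$, and the trivial bound for the larger ones.

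Second, by partial summation, a set of primes of upper relative density $\kappa'$ has reciprocal sum at most $\kappa'\log(1/\alpha)+o(1)$ over $(x^\alpha,x]$.

Third, if a set of primes has reciprocal sum at most $\rho^2$, then only $O(\rho\pi(x))$ primes $p\leq x$ have $p-1$ divisible by a member $q$ of the set. For $q\leq x^{1-\rho}$ this follows from the Brun--Titchmarsh inequality. For larger $q$ we have $p=aq+1$ with $a<x^\rho$, and the upper bound sieve \cite[Theorem 3.12]{HR} gives $O(x/(\phi(a)\log^2x))$ such $p$ for each $a$.

(i) By \eqref{s1}, choose $\alpha$ so that $S(p-1,x^\alpha)\leq x^{\eta/2}$ for all but $\kappa\pi(x)/2$ primes $p\leq x$. Call a prime $q$ bad if $S(q-1,q^{\delta_1})>q^{\eta/2}$. By \eqref{s1}, the bad primes have upper relative density $O(\delta_1/\eta)$. By the second and third estimates, if $\delta_1$ is small enough, then at most $\kappa\pi(x)/2$ primes $p\leq x$ have $p-1$ divisible by a bad prime exceeding $x^\alpha$. For the remaining $p$, the multiplicativity of $\phi$ gives
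$$S(\phi(p-1),x^{\alpha\delta_1})\leq S(p-1,x^\alpha)\prod_{\substack{q\mid p-1\\ q>x^\alpha}}q^{\eta/2}\leq x^\eta.$$

(ii) By \eqref{s1}, choose $\alpha$ so that $S(m,x^\alpha)\leq x^{\eta/2}$ for all but $\kappa x/2$ integers $m\leq x$. Now call a prime $q$ bad if $S(\phi(q-1),q^{\delta_2})>q^{\eta/2}$. By (i), the upper relative density of the bad primes tends to $0$ with $\delta_2$. So if $\delta_2$ is small enough, at most $\kappa x/2$ integers $m\leq x$ have a prime factor exceeding $x^\alpha$ which is bad or repeated.

Since $\phi({\rm lcm}(a,b))$ divides $\phi(a)\phi(b)$, for the remaining $m$ the number $\phi(\lambda(m))$ divides
$$\phi\left(\lambda(S(m,x^\alpha))\right)\prod_{\substack{q\mid m\\ q>x^\alpha}}\phi(q-1).$$
Hence $S(\phi(\lambda(m)),x^{\alpha\delta_2})\leq x^\eta$. Decreasing $\delta$ preserves both assertions, so one value serves for both.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

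Fix $0<\varepsilon,\kappa<1/4$. Set $\eta=\varepsilon/10$ and $J=(\log\log x)^2$, with $x$ large. Take $\delta\leq\min(\varepsilon/2,\kappa/4)$ as in Lemma \ref{smooth}.

Let $\mathcal B$ be the set of integers $e\in[\sqrt x,x]$ with $\xi(e)\leq E$ and $\omega(e)\leq J$ such that $t_e(\ell)\leq x^\eta$ for at least one prime $\ell\leq e^{1-\varepsilon}$. By Lemma \ref{count},
\begin{equation}\label{badcount}
\#(\mathcal B\cap[1,X])\leq X^{1-\varepsilon}x^{2\eta+o(1)}\leq Xx^{-\varepsilon/4}\qquad(\sqrt x\leq X\leq x).
\end{equation}

Let $\chi$ be an odd primitive character of conductor $f\leq x$ and order $e\geq\sqrt x$. We say that $\chi$ is \emph{admissible} if:
\begin{enumerate}
\item[(a)] $\xi(e)\leq E$, $\omega(e)\leq J$ and $e\notin\mathcal B$;
\item[(b)] $S(\phi(e),x^\delta)\leq x^\eta$, and no prime exceeding $x^\delta$ divides $e$ twice;
\item[(c)] condition \eqref{H} holds.
\end{enumerate}

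\begin{lemma}\label{admissible}
If $\chi$ is admissible, then $|B_{1,\chi}|^2$ has nonzero valuation at a prime of $\Q(\zeta_e)$ lying above some $\ell>e^{1-\varepsilon}$.
\end{lemma}

\begin{proof}
Let $r_1,\dots,r_j$ be the prime factors of $\phi(e)$ exceeding $x^\delta$. By (b) we have $j\geq1$, and each $r_i$ divides $q_i-1$ for a prime $q_i$ dividing $e$ exactly once. By Proposition \ref{notunit}, the element $u$ defined there has nonzero valuation at a prime above some $\ell$. Then so does $|B_{1,\chi}|^2$, at some prime above the same $\ell$.

By \eqref{kill}, no $\sigma_i$ lies in $D_e(\ell)$. The Sylow $r_i$-subgroup of $\Gamma_e$ is cyclic, because $r_i>E\geq\xi(e)$. So no $r_i$ divides $t_e(\ell)$. Therefore $t_e(\ell)\leq S(\phi(e),x^\delta)\leq x^\eta$, and $\ell>e^{1-\varepsilon}$ since $e\notin\mathcal B$.
\end{proof}

To verify (c) we use the following remark. For $T\geq1$,
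\begin{equation}\label{orders}
\begin{gathered}
\text{at most $T^2x^{o(1)}$ primes divide some $a^t-a'^{\,t}$}\\
\text{with $1\leq t\leq T$ and $1\leq a'<a\leq\exp\left((\log\log x)^2\right)$.}
\end{gathered}
\end{equation}
Indeed, there are $Tx^{o(1)}$ such numbers, and each has at most $Tx^{o(1)}$ prime factors.

\subsubsection{Subfields of prime conductor}

Consider the primes $p\in(x/2,x]$. Discard those for which one of the following occurs:
\begin{itemize}
\item \eqref{typicalp} fails;
\item $p-1$ has a divisor in $\mathcal B$, or is divisible by the square of a prime exceeding $x^\delta$;
\item $p$ is counted in \eqref{orders} with $T=x^{1/2-\varepsilon/2}$;
\item $S(\phi(p-1),x^\delta)>x^\eta$.
\end{itemize}
By \eqref{badcount}, \eqref{orders} and Lemma \ref{smooth}, we have discarded at most $(\kappa+o(1))\pi(x)$ primes.

Let $p$ be one of the others, and let $K$ be an imaginary subfield of $\Q(\zeta_p)$ of degree $e$, with $p^{1/2+\varepsilon}\leq e<p-1$. A generator $\chi$ of its group of characters is odd, of order $e$. Since $e\mid p-1$, conditions (a) and (b) hold. The kernel of $\chi$ has at most $x^{1/2-\varepsilon}$ elements, so the roots of unity in \eqref{H} have order at least $x^{\varepsilon/2}$. Thus $\chi$ is admissible.

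The prime $\ell>e^{1-\varepsilon}$ given by Lemma \ref{admissible} is odd. All the factors in \eqref{cnf} are integral above $\ell$; when $\ell=p$ this follows from Lemma \ref{denominators}(i). So $\ell$ divides $h_K^-$. The case $K=\Q(\zeta_p)$ is covered by Theorem \ref{almostallp}(i). As $\kappa$ is arbitrary, part (ii) follows.

\subsubsection{Cyclotomic fields}

Consider the integers $m\in(x/2,x]$, and set $e=\lambda(m)$. Let $\Omega$ count prime factors with multiplicity. By \cite[Theorem 1]{MP}, and because $\Omega(\phi(m))$ has normal order $\frac12(\log\log m)^2$ by \cite{EP}, all but $o(x)$ of these $m$ satisfy
\begin{equation}\label{typicalm}
\lambda(e)\geq x/E\quad\text{and}\quad\Omega(\phi(m))\leq J.
\end{equation}
For such $m$ we have $e\geq x/E$, $\xi(e)\leq E$, $\omega(e)\leq J$ and $\omega(m)\leq J+1$.

A given $e$ arises from only $x^{o(1)}$ integers $m$ satisfying \eqref{typicalm}. Indeed, there are at most $E$ possibilities for $\phi(m)$. Each has at most $(J+1)^J$ ordered factorizations into $\lfloor J\rfloor+1$ factors. Each factor is the value of $\phi$ at no more than two prime powers, where $1$ counts as a prime power. So by \eqref{badcount}, the condition $e\in\mathcal B$ excludes only $o(x)$ integers $m$. This gives (a).

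If $r^2\mid e$ for a prime $r>x^\delta$, then $m$ is divisible by $r^3$ or by a prime congruent to $1$ modulo $r^2$. This happens for $O(x^{1-\delta}\log x)$ integers $m$. Together with Lemma \ref{smooth}(ii), this gives (b) with at most $(\kappa+o(1))x$ exceptions.

Let $q=P(m)$. By \eqref{s1} and Mertens' theorem, we have $x^\kappa<q\leq x^{1-2\varepsilon}$ with $O((\kappa+\varepsilon)x)$ exceptions. By \eqref{orders}, the primes $q>x^\kappa$ which divide one of the numbers $a^t-a'^{\,t}$ there with $t\leq q^{1/3}$ have reciprocal sum $o(1)$. So we may assume that $q$ is not one of them.

By Lemma \ref{groups}(iii), there is an odd character modulo $m$ of order $e$. Let $\chi$ be the primitive character inducing it, and let $f$ be its conductor. Then $m/f\leq x/e\leq E<q$, so $q\mid f$. The kernel of $\chi$ in $(\Z/f\Z)^*$ has at most $E$ elements. Hence the roots of unity in \eqref{H} have order at least $q^{1/3}/E\geq x^{\kappa/4}$, and $\chi$ is admissible.

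Lemma \ref{admissible} now gives a prime $\ell>e^{1-\varepsilon}>x^{1-2\varepsilon}$, which therefore does not divide $2m$. All the factors in \eqref{cnf} are integral above $\ell$, so $\ell$ divides $h_m^-$.

We have shown that $P(h_m^-)>m^{1-2\varepsilon}$ outside a set of upper density $O(\kappa+\varepsilon)$, with an absolute implied constant. For a fixed $\varepsilon_0>0$, this set contains $\{m;\ P(h_m^-)\leq m^{1-\varepsilon_0}\}$ whenever $2\varepsilon\leq\varepsilon_0$. Letting $\varepsilon$ and $\kappa$ tend to $0$ proves part (i). \qed

\section{Conclusion and a conjecture}\label{conclusion}

Our arguments have two limitations. First, a prime $\ell\equiv1\pmod e$ has trivial decomposition group in $\Q(\zeta_e)$, so no nonzero element of the group ring annihilates the primes above it. The exponent $1$ in Theorem \ref{main} is therefore the limit of the method. Second, if $\lambda(p-1)$ is very small, then $\Q(\zeta_{p-1})$ has no cyclic subfield of degree comparable to a power of $p$. We then cannot prevent the primes found in Theorem \ref{split} from being small. This is why Corollary \ref{allp}(iii) is much weaker than Theorem \ref{almostallp}.

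The tables in \cite{LeMa} suggest that both limitations belong to the method only.

\begin{Conjecture}
For every $A>0$, we have $P(h_p^-)>p^A$ for all sufficiently large primes $p$.
\end{Conjecture}

\end{document}
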